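# Sharp invariance principles and exceptional points for the continuum noisy voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Isopi, Newman and Ravishankar constructed the continuum noisy voter model and proved that the nearest-neighbor noisy voter model converges to it in finite-dimensional distributions. We prove that the whole coloring converges, in measure in space and uniformly in time, for every irreducible centered step ξ of finite variance. The color regions converge in the Hausdorff metric if and only if n³P(|ξ|>n)→0. The same condition is necessary and sufficient for coalescing random walks to converge to the Brownian web, where the best earlier sufficient condition was a finite moment of order 3+ε. We also show that the limit has a dense set of uncolored points, of dimension 1, and that the times at which a bounded interval contains infinitely many colors have dimension 1/2.

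## 1. Models and results

We reverse the time axis of [1], so that genealogies run towards increasing time. Fix λ>0, and enumerate D=ℚ² as z₁=(0,0), z₂, …. The letters c and C denote positive constants that may change from line to line and never depend on N.

### The lattice model

Let ξ be a random nonzero integer whose support generates ℤ, with Eξ=0 and σ²=Eξ²<∞. On $\mathbb Z_N=N^{-1}\mathbb Z$ take independent Poisson processes, indexed by time ℝ, of

- *arrows* from x to x+y/N, at rate $N^2\sigma^{-2}P(\xi=y)$, and
- *marks* at each site, at rate λ.

For z=(x,s)∈ℝ², the right-continuous path $X^N_z$ starts at ⌊Nx⌋/N at time s and follows the arrows at times greater than s. It is a martingale with variance t−s at time t. Let $\Theta^N(z)\in\mathbb R^2$ be the first mark on this path after time s. We call $\Theta^N(z)$ the *color*, or nucleation point, of z.

This is the diffusively rescaled stationary noisy voter model with infinitely many colors. For ξ=±1 it is the model of [1], up to a factor 1+O(N⁻²) in the rates.

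### The continuum model

For paths π, π′ with starting times s, s′, put

$$d(\pi,\pi')=|\tanh s-\tanh s'|\vee\sup_{t\ge s\wedge s'}\frac{|\tanh\pi(t\vee s)-\tanh\pi'(t\vee s')|}{1+|t|}.$$

The Brownian web 𝒲 is the closure, in this metric, of a family $(W_z)_{z\in D}$ of coalescing Brownian motions [2,3]. Put Poisson marks along these paths at rate λ, with coalesced paths sharing their marks.

As in [1], Θ(z) is the set of first marks, strictly after the starting time, on the paths of 𝒲 from z. The point z itself is added if it is a mark. A path on which marks accumulate at the starting point has no first mark. For deterministic z, Θ(z) is almost surely a singleton, which we identify with its element. The *region* of a mark a is $\mathcal C(a)=\{z:a\in\Theta(z)\}$.

To compare the two models, we label each color by the first point of D that carries it:

$$\kappa^N(z)=\min\{i:\Theta^N(z_i)=\Theta^N(z)\},\qquad \kappa(z)=\min\{i:\Theta(z_i)=\Theta(z)\},$$

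with min ∅=∞. Every lattice color occupies an open rectangle, so $\kappa^N$ is finite. Also put

$$\mathcal C_i^N=\{z:\Theta^N(z)=\Theta^N(z_i)\},\qquad \mathcal C_i=\mathcal C(\Theta(z_i)).$$

Lemma 2 shows that every continuum region is one of the $\mathcal C_i$.

### Previous results

Theorem 1.1 of [1] constructs Θ and proves finite-dimensional convergence for ξ=±1. Newman, Ravishankar and Schertzer proved path-space convergence of nearest-neighbor genealogies with branching and killing [4], and applied it to nearest-neighbor voter model perturbations [5].

For general ξ the paths cross. In the absence of noise, Newman, Ravishankar and Sun [6] proved convergence to the Brownian web when E|ξ|⁵<∞. Belhaouari, Mountford, Sun and Valle [7] reduced this to $E|\xi|^{3+\varepsilon}<\infty$, and showed that all moments of order less than 3 are necessary. The (3+ε)-moment condition is also the hypothesis of the universality theorem for the Brownian net of Sun, Swart and Yu [9]. Under finite variance alone, Athreya and Sun [8] proved measure-valued convergence for a single interface of the two-color model without noise.

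### New results

**Theorem A.** For every ξ as above, the models can be coupled so that, for all K, ε>0,

$$\sup_{|t|\le K}\operatorname{Leb}\Big\{|x|\le K:\ \kappa^N(x,t)\ne\kappa(x,t)\ \text{ or }\ |\Theta^N(x,t)-\Theta(x,t)|>\varepsilon\Big\}\longrightarrow0$$

in probability.

Assigning independent uniform colors in {1,…,q} to the labels gives the same uniform convergence for the q-color models of [1, Theorem 1.2].

The moment assumption is optimal for this scaling. Suppose an arbitrary step with characteristic function φ is used at rate γN². The spatial coordinate of $\Theta^N(0,0)$ then has characteristic function λ/(λ+γN²(1−φ(θ/N))). Convergence to λ/(λ+θ²/2) forces Eξ²<∞, by Fatou's lemma, and then Eξ=0.

Let $\mathcal X^N=\{X_z^N:z\in\mathbb R^2\}$. Write $d_H$ for Hausdorff distance, based on the Euclidean metric for subsets of the plane and on d for sets of paths.

**Theorem B.** Suppose that

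$$\lim_{n\to\infty}n^3P(|\xi|>n)=0.\tag{T}$$

Then, in the same coupling and in probability,

1. $d_H(\mathcal C_i^N,\mathcal C_i)\to0$ for every i;
2. $d_H(\mathcal X^N,\mathcal W)\to0$.

If (T) fails, then neither statement 1 for i=1 nor statement 2 holds in any coupling. The assertions about $\mathcal X^N$ also hold for the linearly interpolated paths of [6].

Thus (T) is the exact condition for convergence in law, both of the regions and of the web. A finite third moment is sufficient. It is not necessary, as the tail $P(|\xi|>n)\asymp n^{-3}/\log n$ shows.

Finally, let U={z: Θ(z)=∅}. Let 𝓔 be the set of times t at which some bounded segment of ℝ×{t} meets infinitely many regions. Write dim for Hausdorff dimension.

**Theorem C.** Almost surely:

1. on every horizontal line, Lebesgue-almost every point has exactly one color;
2. U is a dense $G_\delta$ set, and dim(U∩O)=1 for every nonempty open set O;
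3. dim(𝓔∩J)=1/2 for every nonempty open interval J.

Part 2 corrects [1, Theorem 1.1(4)], which lists only 1, 2 and 3 as values of |Θ|. That list is incompatible with part (3) of the same theorem, since countably many compact nowhere dense sets cannot cover the plane. The value 0 must likewise be added in its part (7). Part 3 above measures the set of times at which the local finiteness in [1, Theorem 1.1(6)] fails. Kou [10] found exceptional times of dimension 1/2 for other models, namely the Brownian net and the Brownian fan.

**Methods.** Theorem A rests on a maximal inequality and spatial independence. Theorem B rests on chaining over the age of a path, with the allowed displacement concentrated at both the smallest and the largest scales. Truncation by age appears in [1]. The multiscale use of density decay, and long jumps as the obstruction to tightness, appear in [7].

## 2. Preliminaries

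We use the following standard properties of the Brownian web; see [1, §§2–3], [2] and [3, §2]. The pathwise statements hold almost surely.

- **(W1)** 𝒲 is compact and its paths do not cross. Paths from finitely many deterministic points are unique and are coalescing Brownian motions. Paths that meet strictly after their starting times coincide afterwards.
- **(W2)** From any time t after its start, a path π∈𝒲 agrees with some $W_z$, z∈D, started before t. If πₙ→π in 𝒲, then πₙ=π on [t,∞) for large n.
- **(W3)** On every horizontal line, only countably many points start more than one path.
- **(W4)** The set A(s,t) of positions at time t of paths started by time s has intensity $1/\sqrt{\pi(t-s)}$.
- **(W5)** For a fixed box and ε,h≤1, the probability that some path started in the box moves more than ε within time h is at most $C\varepsilon^{-1}h^{-1}e^{-c\varepsilon^2/h}$.

Put $A^N(s,t)=\{X^N_{x,s}(t):x\in\mathbb R\}$. For z=(x,t) and z′=(x′,t′), let F(z,z′;h) be the event that, by time (t∨t′)+h, either their paths have not merged or one of them has met a mark. Outside this event, z and z′ have the same color.

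The next lemma is standard (compare [6]). We include the short proof.

**Lemma 1.** For $x,y\in\mathbb Z_N$, h>0 and an interval I,

$$P\big(X^N_{x,0}(h)\ne X^N_{y,0}(h)\big)\le \frac{C|x-y|}{\sqrt h},\qquad E|A^N(0,h)\cap I|\le \frac{C(|I|+1/N)}{\sqrt h}.\tag{1}$$

For z, z′ as above and $r=|x-x'|+|t-t'|^{1/2}+1/N$,

$$P(F(z,z';h))\le C\big(r/\sqrt h+h+r^2\big),\qquad P(\Theta^N(z)\ne\Theta^N(z'))\le Cr^{2/3}.\tag{2}$$

The bounds (2) also hold in the continuum, without the term 1/N.

*Proof.* By scaling, take N=1 in (1). The difference of two independent walks is symmetric. Let q(y) be its jump rates and g(s) its return probability. By symmetry, g(s) is its largest transition probability, so Chebyshev's inequality gives $g(s)\ge c(1+s)^{-1/2}$.

Let f(y) be the probability that the walks from 0 and y have not merged by time h. Decomposing at the last exit from 0 gives $q(y)f(y)\int_0^h g(s)\,ds\le1$. The function f is even and subadditive, and the support of q generates ℤ. Hence f(y)≤C|y|/√h.

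Let nᵢ be the number of starting sites whose paths have merged with that of site i by time h. Translation invariance gives $P(0\in A^1(0,h))=E[1/n_0]$. The sum $\sum_{i=1}^m1/n_i$ is at most the number of distinct positions reached from 1,…,m, whose mean is at most 1+mf(1). Dividing by m and letting m→∞ completes the proof of (1).

For (2), the expected distance between the two paths at time t∨t′ is at most r. The expected number of marks they meet by time (t∨t′)+h is at most λ(2h+r²). Apply (1), and then take $h=r^{2/3}$. The Brownian case is the same. ∎

**Lemma 2.** Almost surely, every region 𝒞(a) is compact and is the closure of D∩𝒞(a).

*Proof.* *Boundedness.* By (W4), the expected number of marks in a fixed box that lie on paths started before −T tends to 0 as T→∞. So each region is bounded in time. Non-crossing with paths started far to the left and right then bounds it in space.

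*Closedness.* Let wₙ∈𝒞(a) converge to z≠a. For large n, choose a path πₙ from wₙ with first mark a. A subsequence converges to a path π from z through a. If π had a mark strictly between z and a, then so would πₙ for large n, by (W2). Hence z∈𝒞(a).

*Density.* Fix w∈D and a rational time u after the start of $W_w$. Put $g_n=(2^{-n}\lfloor2^nW_w(u)\rfloor,u)\in D$. By the Markov property, (2) and Borel–Cantelli, for large n the color of gₙ is the first mark on $W_w$ after u. This holds for all such (w,u) simultaneously. By (W2), every point of 𝒞(a), including a, is a limit of points $(W_w(u),u)$ whose next mark is a. ∎

**Lemma 3.** There is a coupling in which, almost surely, for all z,z′∈D:

- $X^N_z\to W_z$ locally uniformly, and $\Theta^N(z)\to\Theta(z)$;
- for all large N, $\Theta^N(z)=\Theta^N(z')$ if and only if Θ(z)=Θ(z′).

In this coupling, $P(\kappa^N(z)\ne\kappa(z))\to0$ for every deterministic z∈ℝ².

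*Proof.* Take independent walks from z₁,…,zₙ that converge almost surely, locally uniformly, to independent Brownian motions. Let $\tau^N_{ij}$ and $\tau_{ij}$ be the pairwise first meeting times. The $\tau_{ij}$ are almost surely finite and distinct.

Uniform convergence gives $\liminf\tau^N_{ij}\ge\tau_{ij}$. For any η>0 and large N, the two walks have come within distance η by time $\tau_{ij}$. From the first time they do so, they meet within time h with probability at least 1−Cη/√h, by (1) and the strong Markov property. So $\tau^N_{ij}\to\tau_{ij}$ in probability.

Build both coalescing systems by the following rule: when two surviving paths meet, the one with larger index is stopped and follows the other. The order of the first meeting times determines the outcome. Give each index an independent rate-λ Poisson clock, the same for all N and for the limit, which marks that path while it survives.

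Clock times almost surely differ from each other and from the $\tau_{ij}$. So with probability tending to one, the first mark on each coalescing path comes from the same clock ring in both systems. This gives joint convergence in law of the paths, the first marks and the indicators of equal colors.

Apply Skorokhod's representation theorem to the countable family indexed by D. Extend the coupling to the full lattice models by regular conditional distributions. For z∈D we then have $\kappa^N(z)=\kappa(z)$ eventually. For other z, approximate by a point of D and use (2). ∎

We use this coupling from now on.

## 3. Proof of Theorem A

Take K to be an integer. Let $\delta=4^{-m}$ with m large, and let ℓ=2√δ. Partition the plane into cells

$$[x_0,x_0+\ell)\times(t_0-\delta,t_0],\qquad x_0\in\ell\mathbb Z,\quad t_0\in\delta\mathbb Z.$$

For z in such a cell, let g(z)=(x₀,t₀)∈D be its corner. Define

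$$Y^N(t)=\operatorname{Leb}\{x\in[-K,K):\Theta^N(x,t)\ne\Theta^N(g(x,t))\},$$

and define Y(t) in the same way from Θ.

**Proposition 4.** For every ε>0 and all small δ,

$$\limsup_{N\to\infty}P\Big(\sup_{-\delta<t\le0}Y^N(t)>\varepsilon\Big)\le C_{K,\varepsilon}\,\delta^{10/9}.$$

The same bound holds for Y.

*Proof.* **Step 1: domination by a martingale.** Let N≥2/ℓ. Let $I=[x_I,x_I+\ell)$ range over the grid intervals in [−K,K), and put $I^+=[x_I-2\ell,x_I+3\ell)$. Set

$$Z=\sum_I\operatorname{Leb}\{x\in I^+:\Theta^N(x,-\delta)\ne\Theta^N(x_I,0)\}.$$

Let $\mathcal F_t$ be generated by the arrows and marks at times greater than t. Fix t∈(−δ,0] and I.

Suppose that a site y, with [y,y+1/N) meeting I, satisfies $\Theta^N(y,t)\ne\Theta^N(x_I,0)$. This event belongs to $\mathcal F_t$. If $X^N_{x,-\delta}(t)=y$, then $\Theta^N(x,-\delta)$ is either $\Theta^N(y,t)$ or a mark of time at most t. In both cases it differs from $\Theta^N(x_I,0)$, whose time is positive.

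The arrows in (−δ,t] are independent of $\mathcal F_t$. By translation invariance and Chebyshev's inequality,

$$\sum_{x\in\mathbb Z_N,\ |x-y|\le\ell}P(X^N_{x,-\delta}(t)=y)\ge1-\delta/\ell^2=\tfrac34.$$

Each site x in this sum has [x,x+1/N)⊂I⁺. Summing over y and I gives

$$E[Z\mid\mathcal F_t]\ge\tfrac34Y^N(t).\tag{3}$$

**Step 2: moments of Z.** Put $h=\delta^{1/3}$ and $b=\delta^{1/9}$. For x∈I⁺, let Λ(x,I) be the event that the path from (x,−δ) or the path from $(x_I,0)$ leaves $[x_I-b,x_I+b]$ by time h. Let

$$\Gamma(x,I)=F((x,-\delta),(x_I,0);h)\setminus\Lambda(x,I).$$

Then Z≤Z′+Z″, where

$$Z'=\sum_I\int_{I^+}1_{\Gamma(x,I)}\,dx,\qquad Z''=\sum_I\int_{I^+}1_{\Lambda(x,I)}\,dx.$$

For small δ, the event Λ requires one of two walks to move by b/2 within time 2h. Donsker's theorem therefore gives

$$\limsup_N EZ''\le C_K\exp(-c\delta^{-1/9}).$$

By (2), $P(\Gamma(x,I))\le C\delta^{1/3}\le Cb$. Moreover, Γ(x,I) depends only on the marks at, and the arrows issuing from, sites in $[x_I-b,x_I+b]$. Such events are independent when their points $x_I$ are pairwise more than 2b apart.

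Expand E(Z′)¹⁰ as an integral over ten pairs (x,I). From each tuple choose a maximal subfamily whose points $x_I$ are pairwise more than 2b apart. If it has k members, the integrand is at most (Cb)ᵏ. Every other $x_I$ is within 2b of a chosen one, so these tuples have measure at most $C_Kb^{10-k}$. Hence

$$E(Z')^{10}\le C_Kb^{10}=C_K\delta^{10/9}.$$

Now use (3), and apply Doob's inequality to $E[Z'\mid\mathcal F_t]$ and $E[Z''\mid\mathcal F_t]$ along rational t. Since $Y^N$ is right-continuous on (−δ,0),

$$P\Big(\sup_{-\delta<t\le0}Y^N(t)>\varepsilon\Big)\le C_\varepsilon\big(E(Z')^{10}+EZ''\big).$$

This proves the lattice bound.

**Step 3: the continuum.** Lemma 3 and Fubini's theorem give $Y^N(t)\to Y(t)$ in probability for each fixed t. So the bound passes to the supremum of Y over rational t∈(−δ,0].

By (W3), and since marks are countable, only countably many points on any horizontal line have two or more colors. Thus, for all t∈(−δ,0],

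$$Y(t)=\sum_I\operatorname{Leb}\{x\in I:(x,t)\notin\mathcal C(\Theta(x_I,0))\}.$$

Regions are closed, so Fatou's lemma shows that this is lower semicontinuous in t. Its supremum therefore equals its supremum over rational times. ∎

By stationarity and a union bound over the O(K/δ) rows of cells,

$$\limsup_NP\Big(\sup_{|t|\le K}\big(Y^N(t)+Y(t)\big)>2\varepsilon\Big)\le C_{K,\varepsilon}\,\delta^{1/9}.\tag{4}$$

For fixed δ only finitely many corners are involved. At these corners the labels eventually agree and the nucleation points converge, by Lemma 3. At time t, outside a set of x of measure at most $Y^N(t)+Y(t)$, both models give (x,t) the color of its corner. Letting N→∞ and then δ→0 proves Theorem A. ∎

Since Leb{x∈[−K,K): |Θ(x,t)|≠1}≤Y(t) for every δ, the bound (4) also proves Theorem C(1).

## 4. Proof of Theorem B

### 4.1 Chaining over the age of a path

Assume (T), and put $H(u)=\sup_{v\ge u}v^3P(|\xi|>v)$. This function is bounded and decreases to 0.

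**Proposition 5.** Let δ,ε>0, let I be an interval with |I|≥ε, and let $N\ge\delta^{-1/2}\vee\varepsilon^{-1}$. The probability that some path started in $(I\cap\mathbb Z_N)\times[0,\delta]$ moves more than ε within time δ of its start is at most

$$C|I|\delta\Big[\delta^{5/2}\varepsilon^{-8}+\varepsilon^{-3}H\big(c\,\varepsilon\,\delta^{-1/12}N^{5/6}\big)\Big].$$

The constants depend only on the law of ξ.

*Proof.* A single walk X satisfies

$$P\Big(\sup_{0\le u\le h}|X(u)-X(0)|>a\Big)\le \frac{Ch}{Na^3}H(Na/8)+C\Big(\frac h{a^2}\Big)^4.\tag{5}$$

The first term bounds the probability of a jump longer than a/8. Without such a jump, the walk must make four successive exits from intervals of radius a/8, each centered at the previous exit position. Kolmogorov's inequality and the strong Markov property then give the second term.

Put $h_k=2^{-k}\delta$, and let n≥0 be the integer with $N^{-2}\le h_n<2N^{-2}$. For 0≤k≤n set

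$$a_k=c_0\,\varepsilon\big(2^{-k/4}+2^{-(n-k)/12}\big),$$

where the absolute constant c₀ makes $\sum_ka_k\le\varepsilon/4$. Since 2ⁿ≤δN², we have for every k

$$H(Na_k/8)\le H_*:=H\big(c_0\varepsilon\delta^{-1/12}N^{5/6}/8\big).$$

*Bad particles.* A *level-k particle* is a point (y,u) with

$$u\in h_k\mathbb Z\cap[0,3\delta],\qquad y\in A^N(u-h_k,u),\qquad \operatorname{dist}(y,I)\le\varepsilon.$$

Call it bad if its path moves more than $a_k$ within time $3h_k$.

By (1), the expected number of level-k particles is at most $C|I|\delta h_k^{-3/2}$. Being a particle depends on arrows up to time u, and the subsequent motion depends on later arrows. By (5), the expected number of bad level-k particles is at most

$$C|I|\delta\Big[H_*(N^2h_k)^{-1/2}a_k^{-3}+h_k^{5/2}a_k^{-8}\Big]\le C|I|\delta\Big[H_*\varepsilon^{-3}2^{-(n-k)/4}+\delta^{5/2}\varepsilon^{-8}2^{-k/2}\Big].$$

For the first term we used $N^2h_k\ge2^{n-k}$ and $a_k\ge c_0\varepsilon2^{-(n-k)/12}$. For the second we used $a_k\ge c_0\varepsilon2^{-k/4}$. Both terms are geometric in k, so their sum over k obeys the claimed bound, uniformly in n.

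*Bad arrows.* Call an arrow issuing from I×[0,3δ] bad if it is longer than $a_n$, or if the path from its head moves more than $a_n$ within time $2h_n$. The expected number of arrows is at most C|I|δN³, and the future of an arrow is independent of it. By (5) and $a_n\ge c_0\varepsilon$, the expected number of bad arrows is at most

$$C|I|\delta N^3\big[H_*(N\varepsilon)^{-3}+(N\varepsilon)^{-8}\big].$$

This also obeys the claimed bound, because $N^{-5}\le\delta^{5/2}$.

*The chain.* Suppose that no particle or arrow is bad. Consider a path from $(x,s)\in(I\cap\mathbb Z_N)\times[0,\delta]$, and define

$$u_k=h_k\big(\lceil s/h_k\rceil+1\big).\tag{6}$$

Then $s+h_k\le u_k<s+2h_k$ and $0<u_{k-1}-u_k<3h_k$.

On $[s,u_n]$ the path moves at most $2a_n$, since its first arrow in that period, if any, is not bad. Its position at time $u_k$ lies in $A^N(u_k-h_k,u_k)$. By downward induction on k=n,…,1, this position is within ε of I, hence is a level-k particle, and so the path moves at most $a_k$ on $[u_k,u_{k-1}]$. The total displacement up to time u₀≥s+δ is at most $2a_n+\sum_ka_k<\varepsilon$. ∎

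**Corollary 6.** For all T>0 and ε∈(0,1],

$$\lim_{\delta\downarrow0}\liminf_{N\to\infty}P\Big(|X^N_{x,s}(t)-x|\le\varepsilon(1+|x|)\ \text{ for all }x\in\mathbb Z_N,\ |s|\le T,\ t\in[s,s+\delta]\Big)=1.$$

*Proof.* Apply Proposition 5 to $I=[-2^{j+1},2^{j+1}]$ with displacement $2^j\varepsilon$. Sum over j≥0 and over the time intervals of length δ covering [−T,T]. The failure probability is at most

$$C_T\big[\delta^{5/2}\varepsilon^{-8}+\varepsilon^{-3}H(c\varepsilon\delta^{-1/12}N^{5/6})\big].$$

Let N→∞ and then δ→0. ∎

Take ε=1/2 in the corollary. On the resulting event, 1+|X| decreases by at most a factor 2 in each period of length δ, and a path with |X|>1 keeps its sign during that period. Iterating over the periods in [−T,T] gives the following.

**Confinement.** Given K,T≥1 and η>0, there is L such that, for large N and with probability at least 1−η, every path from (x,s) with |x|>L and |s|≤T stays on its own side of [−K,K] up to time T.

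### 4.2 Reduction to finitely many points

**Lemma 7.** Given L,T>0 and ε,η∈(0,1), there is a finite set G⊂D such that the following holds with probability at least 1−η, for all large N. For every z=(x,s)∈[−L,L]×[−T,T] there is g=(y,u)∈G with

1. s<u≤s+ε and |x−y|≤ε;
2. $|X^N_z-x|\le\varepsilon$ on [s,u], and $|X_z^N-X_g^N|\le\varepsilon$ on [u,∞);
3. $\Theta^N(X^N_z(u),u)=\Theta^N(g)$.

*Proof.* Let B=[−L−2,L+2]×[−T−1,T+1]. By Corollary 6, choose a rational δ<ε/3 such that, for large N and with probability at least 1−η/2, all paths started in B move at most ε/4 within time 3δ.

Let G=(ρℤ×δℤ)∩B, with ρ<ε/4 rational. Consider the points (v,u) with

$$u\in\delta\mathbb Z\cap[-T-1,T+1],\qquad v\in A^N(u-\delta,u)\cap[-L-1,L+1].$$

Pair each with a nearest point g∈G at time u. By (1), the expected number of pairs is bounded independently of N and ρ. Given the past up to time u, the bound (2) applies to F((v,u),g;h), with r≤ρ+1/N. Choose h<δ small, and then ρ small. For large N, with probability at least 1−η/2, none of these events F occurs.

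Given z, take u=δ(⌈s/δ⌉+1). Then $(X^N_z(u),u)$ is one of the points considered; let g be its partner. The two paths merge by time u+h without meeting a mark in (u,u+h], which gives property 3. Properties 1 and 2 follow from this merging and the displacement bound ε/4. ∎

### 4.3 Convergence of the regions

Fix i, and write $a^N=\Theta^N(z_i)$ and a=Θ(zᵢ), so that $a^N\to a$.

By Lemma 2, some finite subset of $D\cap\mathcal C_i$ is ε-dense in $\mathcal C_i$. By Lemma 3, it lies in $\mathcal C_i^N$ for all large N. It remains to show that all of $\mathcal C_i^N$ is close to $\mathcal C_i$.

Fix η>0. Choose K so that $a^N\in[-K,K]^2$ with probability at least 1−η for large N. On this event all points of $\mathcal C^N_i$ have time less than K. If one of them has time at most −T, then $a^N=(y,t)$ satisfies $y\in A^N(-T,t)$. By (1), the expected number of such marks in [−K,K]² is at most $C_K/\sqrt{T-K}$. Choose T>K to make this less than η. Confinement now gives L such that

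$$P\big(\mathcal C_i^N\subset[-L,L]\times[-T,T]\big)\ge1-3\eta\qquad\text{for large }N.$$

Apply Lemma 7 to this box. With probability tending to one, $G\cap\mathcal C_i^N=G\cap\mathcal C_i$. Let $z\in\mathcal C_i^N$, with associated point g=(y,u).

- If the time of $a^N$ is at most u, then $|z-a^N|\le2\varepsilon$.
- Otherwise $\Theta^N(g)=a^N$, so $g\in\mathcal C_i$, and |z−g|≤2ε.

Since $a\in\mathcal C_i$, in both cases $\operatorname{dist}(z,\mathcal C_i)\le2\varepsilon+|a^N-a|$. As ε and η are arbitrary, statement 1 follows.

### 4.4 Convergence of the web

Finitely many paths $W_z$, z∈D, are ε-dense in 𝒲, and each is a limit of lattice paths.

For the other direction, put $\beta_T=2/(1+T)+1-\tanh T$. A path started before −T is within $\beta_T$ of its own continuation from time −T. A path started after T is within $\beta_T$ of any path started at T. So it suffices to treat starting points z=(x,s) with |s|≤T.

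Choose K with 1−tanh K≤ε, take L from confinement, and apply Lemma 7.

- If |x|>L, the path is within $\varepsilon+\beta_T$ of one of the constant paths ±∞ started at s. These belong to 𝒲.
- If |x|≤L, then $d(X^N_z,X^N_g)\le3\varepsilon$ for some g∈G, and $\max_{g\in G}d(X_g^N,W_g)\to0$.

This proves statement 2.

*Interpolation.* In [6], each jump is replaced by linear motion during the following holding period. At any time, the interpolated path therefore lies between the endpoints of the last arrow used, if there is one. It suffices to show that the arrows relevant at times in [−T,T] are uniformly short in the coordinate tanh x.

For arrows at times in [−T−1,T], this follows from Corollary 6. An older arrow is relevant only if no arrow leaves its head between its own time and −T. The expected number of such arrows whose span meets [−K,K] is at most

$$C_KN^3\int_1^\infty e^{-N^2u/\sigma^2}\,du\longrightarrow0.$$

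All other arrows have length at most 1−tanh K in this coordinate. So interpolation changes $\mathcal X^N$ by o(1) in probability.

### 4.5 Necessity of (T)

Suppose that n³P(|ξ|>n)≥c₁>0 along a sequence of integers n. By (2), fix α∈(0,1) so that, for large N, each deterministic point of [0,α]×[−α²,0] has the color of the origin with probability at least 1/2.

Fix R≥3 and take N=⌊n/(R+1)⌋. Call an arrow *long* if its length exceeds R+1 and its head lies in [0,α]×[−α²,0]. For large n, the number of long arrows is Poisson with mean at least

$$\alpha^3N^3\sigma^{-2}P(|\xi|>n)\ge c_2R^{-3},$$

where c₂ does not depend on R.

By the strong Markov property, the head of the first long arrow has the color of the origin with conditional probability at least 1/2. Its tail, just before the arrow, has the same color as its head. Hence, along this sequence,

$$P\big(\mathcal C_1^N\text{ meets }\{|x|\ge R,\ |t|\le1\}\big)\ge c_3R^{-3}.\tag{7}$$

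In the continuum, outside an event of probability at most $Ce^{-cR}$, the mark Θ(0,0) has time less than R, and the three paths from (0,0) and (±R/2,−3) each move less than R/8 up to time R. The two outer paths then prevent any path from {|x|≥R−1, |t|≤2} from reaching Θ(0,0). So

$$P\big(\mathcal C_1\text{ meets }\{|x|\ge R-1,\ |t|\le2\}\big)\le Ce^{-cR}.\tag{8}$$

Fix R with $c_3R^{-3}>Ce^{-cR}$. By (7) and (8), in any coupling $P(d_H(\mathcal C^N_1,\mathcal C_1)\ge1)$ stays bounded away from 0 along this sequence.

Finally, a path using the first long arrow jumps into [0,1] from distance more than R+1, at a time in [−1,0]. Its interpolation makes the same move in an exponential time of mean σ²N⁻². A long arrow exists with probability bounded away from 0, whereas the compact set 𝒲 is equicontinuous in the compactified coordinates. So statement 2 fails, with or without interpolation. ∎

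## 5. Proof of Theorem C

Part 1 was proved in Section 3.

### 5.1 Upper bounds

Fix a box and γ∈(0,1/2), and write $h=2^{-k}$. Consider the points (y,u) in a slightly larger box with u∈hℤ and y∈A(u−h,u). Call such a point *marked at level k* if the path through it has a mark in (u,u+3h].

By (W4), the expected number of marked points at level k is at most

$$Ch^{-1}\cdot h^{-1/2}\cdot h=Ch^{-1/2}.$$

By Markov's inequality, (W5) and Borel–Cantelli, almost surely for all large k:

- there are at most $h^{-1/2-\gamma}$ marked points at level k;
- paths started in the box move at most $h^{1/2-\gamma}$ within time 2h.

Attach to each marked point the rectangle

$$[y-h^{1/2-\gamma},\,y+h^{1/2-\gamma}]\times[u-2h,\,u].$$

Suppose a path from a point (x,s) of the box has a mark at a time t′>s close to s. Define $u_k$ by (6) with $h_k=2^{-k}$, and choose k with $u_k<t'\le u_{k-1}$. Then $2^{-k}<t'-s$, and the position of the path at time $u_k$ is marked at level k. So (x,s) lies in a level-k rectangle, and k→∞ as t′↓s.

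If (x,s)∈U, then marks accumulate at the start of every path from (x,s). Hence (x,s) lies in rectangles of infinitely many levels. The level-k rectangles are covered by $Ch^{-1-2\gamma}$ squares of side h. Letting γ→0 and exhausting the plane by boxes gives dim U≤1.

If s∈𝓔, a bounded segment at time s meets infinitely many regions. Distinct marks have distinct times. So all but at most one of these regions belong to marks that are first marks on paths from the segment. For each ε>0, these paths occupy finitely many positions at time s+ε, by (W4) at rational times. They therefore have only finitely many first marks later than s+ε.

Thus paths from the segment carry marks at times arbitrarily close to s. It follows that s lies in the time projections of rectangles of infinitely many levels. At level k these projections are at most $h^{-1/2-\gamma}$ intervals of length 2h. Hence dim 𝓔≤1/2.

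### 5.2 Lower bound for U

We use one fact proved in [1, §4.5], which is unaffected by the correction above. For fixed x, almost surely, the points (x,t) with t rational each have a single color, and every time interval contains such points with different colors.

By Fubini's theorem, almost surely this holds for Lebesgue-almost every x. For such x, no region contains a segment of {x}×ℝ. So each of the countably many regions meets this line in a closed nowhere dense set. By Baire's theorem, U is dense in the line.

Consequently, for every nonempty open O, the projection of U∩O to the x-axis has positive Lebesgue measure. Thus U is dense and dim(U∩O)≥1. It is a $G_\delta$ set because its complement is a countable union of closed regions. This proves part 2.

### 5.3 Lower bound for 𝓔

We use the mass transference principle of Beresnevich and Velani [11] in the following form. Let 0<β<1, and let B(tⱼ,ρⱼ) be intervals with centers tⱼ and radii ρⱼ→0. If $\limsup_jB(t_j,\rho_j^\beta)$ has full Lebesgue measure, then $\limsup_jB(t_j,\rho_j)$ has infinite β-dimensional Hausdorff measure in every nonempty open interval.

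For $r=2^{-k}$, consider the disjoint cells (x−3r,x+3r)×[t,t+3r²), with x∈6rℤ∩[0,1] and t∈3r²ℤ∩[−k−1,k+1]. Call a cell a *trap* if the two paths from (x±2r,t)

- stay in (x−3r,x+3r) until time t+3r²;
- avoid [x−r,x+r] until time t+r²;
- have merged by time t+2r²; and
- carry a mark during (t+2r²,t+3r²).

By Brownian scaling, a cell is a trap with probability $c(1-e^{-\lambda r^2})\ge c'r^2$. At a given scale these events are independent, since they depend on marked coalescing Brownian motions stopped on leaving disjoint cells. Call (t,t+r²) the *window* of the trap.

Let s lie in this window. By non-crossing, every path from (x−r,x+r)×{s} passes through the trap's mark. By part 1, this segment contains a colored point that is not itself a mark. Its nucleation point has time in (s,s+3r²). So if s lies in infinitely many windows, then [−1,2]×{s} meets infinitely many regions, and s∈𝓔.

Fix 0<β<1/2. Enlarge each window about its center from radius r²/2 to radius $(r^2/2)^\beta\ge r^{2\beta}/2$. Cover [−k,k] by $O(kr^{-2\beta})$ intervals of length $r^{2\beta}/4$. For large k, each contains the time ranges of at least $cr^{2\beta-3}$ cells. The probability that one of these intervals contains no window is therefore at most

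$$Ckr^{-2\beta}\exp(-cr^{2\beta-1}),$$

which is summable in k.

So almost surely the enlarged windows at scale k cover [−k,k] for all large k, and their limsup is ℝ. The mass transference principle gives dim(𝓔∩J)≥β for every nonempty open interval J. Letting β↑1/2 along a sequence proves part 3. ∎
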